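\documentclass[12pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
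\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Twisted volumes of K3 surfaces]{Twisted volumes of K3 surfaces \\ and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local field, derived equivalences of twisted K3 surfaces $(X,\alpha)$ need not preserve the existence of a rational point. We show that they do preserve the integral of $\exp(2\pi i \inv \alpha)$ over the rational points of $X$: exactly for equivalences given by moduli of stable sheaves, and in absolute value in general. This holds over $\bR$, and over $p$-adic fields when $p>5$ does not divide the orders of the Brauer classes, with no hypothesis on the reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a field $F$ and let $\alpha\in\Br(X)$. The $F$-points of the twisted K3 surface $(X,\alpha)$ are the $x\in X(F)$ with $\alpha(x)=0$. Hassett and Tschinkel~\cite{HT} asked whether having such a point depends only on $\Db(X,\alpha)$, and more broadly whether the Brauer--Manin formalism is compatible with twisted derived equivalence. For untwisted surfaces they gave positive answers over $\bR$, and over $p$-adic fields under hypotheses of good or ADE reduction. For twisted surfaces, Ascher, Dasaratha, Perry, and Zhou~\cite{ADPZ} found counterexamples over $\bQ$, $\bQ_2$, and $\bR$. This leaves the following question.

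\begin{question}
Over a local field $F$, what does $\Db(X,\alpha)$ determine about the evaluation map $\alpha\colon X(F)\to\Br(F)$?
\end{question}

We show that it controls a Fourier coefficient of this map. Put $h(c)=\exp(2\pi i\inv c)$ for $c\in\Br(F)$. Given a nonzero $2$-form $\omega$ on $X$, define the \emph{twisted volume}
\[
\vol(X,\alpha)=\int_{X(F)}h(\alpha(x))\,|\omega|,
\]
and write $\vol(X)=\vol(X,0)$. An equivalence $\Db(X,\alpha)\simeq\Db(Y,\beta)$ identifies the spaces of $2$-forms on $X$ and $Y$, and we always use corresponding forms. We call $(Y,\beta)$ a \emph{Mukai dual} of $(X,\alpha)$ if the equivalence is given by a family of torsion-free slope semistable twisted sheaves on $X$ (Definition~\ref{def-dual}).

\begin{theorem}\label{main}
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted K3 surfaces over $F$ with an $F$-linear equivalence $\Db(X,\alpha)\simeq\Db(Y,\beta)$. Assume that $F=\bR$, or that $F$ is a finite extension of $\bQ_p$, where $p>5$ does not divide the orders of $\alpha$ and $\beta$. Then:
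\begin{enumerate}
\item $|\vol(X,\alpha)|=|\vol(Y,\beta)|$.
\item If $(Y,\beta)$ is a Mukai dual of $(X,\alpha)$, then $\vol(X,\alpha)=\vol(Y,\beta)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the degree, Picard number, or reduction of the surfaces. As a consequence, part of the question of Hassett and Tschinkel has a positive answer.

\begin{corollary}\label{cor1}
In the situation of Theorem~\ref{main}, suppose $X(F)\ne\emptyset$ and $\alpha$ is constant on $X(F)$. Then $Y(F)\neq\emptyset$. If moreover the constant is $0$ and $(Y,\beta)$ is a Mukai dual with $\beta$ of prime power order, then $(Y,\beta)$ has an $F$-point.
\end{corollary}

For classes of prime order, we can say exactly how counterexamples arise. Let $V(X,\alpha)$ be the measure of the set of $F$-points of $(X,\alpha)$. This set is open, so it is nonempty if and only if $V(X,\alpha)>0$.

\begin{corollary}\label{cor2}
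In the situation of Theorem~\ref{main}(2), suppose a prime $\ell$ kills $\alpha$ and $\beta$. Then
\[
V(Y,\beta)-V(X,\alpha)=\tfrac1\ell\bigl(\vol(Y)-\vol(X)\bigr).
\]
In particular, if $(X,\alpha)$ has an $F$-point and $\vol(X)\le\vol(Y)$, then $(Y,\beta)$ has an $F$-point.
\end{corollary}

Our method does not treat $p\le5$ or classes of order divisible by $p$. In particular it does not cover the $2$-adic example of~\cite{ADPZ}, and it does not settle the global question on Brauer--Manin sets.

Integrals of the Hasse invariant were used by Groechenig, Wyss, and Ziegler~\cite{GWZ}, who compared them on dual abelian fibrations by Tate duality; see also~\cite{COW} for one-dimensional sheaves on surfaces. A general K3 surface has no such fibration, but the Hilbert scheme $X^{[g]}$ birationally has one when $g$ is the genus of a smooth ample curve on $X$. In Section~\ref{sec-hilb} we use this to prove that $X^{[g]}$ and $Y^{[g]}$ have the same twisted volume for $g=dm^2+1$, where $d$ is fixed and $m\ge1$. The theorem is the missing case $m=0$, and the main problem is to reach it. In Section~\ref{sec-product} we write the generating series of these volumes as an infinite product. Using the geometry of Section~\ref{sec-mmp}, we show in Section~\ref{sec-proof} that the product either specializes to modular forms of negative weight or has a convergent expansion over its poles. In both cases the coefficients with $m\geq 1$ determine the one with $m=0$.

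Several other ingredients have precedents. Section~\ref{sec-product} rests on Serre's mass formula~\cite{Serre}, and is modeled on the formula and functional equation for Igusa zeta functions in~\cite{DM}. Related formulas appear in~\cite{Pagano} for untwisted Hilbert schemes and in~\cite{GS} for gerbes. The analysis of dual complexes in Section~\ref{sec-mmp} follows~\cite{dFKX,NX}, and the cancellation along rational curves there is of a kind familiar from work of Veys on Igusa zeta functions. The idea that coefficients indexed by squares control a constant term is suggested by Borcherds' theta lift.

\section{Mukai duals of twisted K3 surfaces}\label{sec-dual}

Throughout, $F$ is $\bR$ or a $p$-adic field, and we fix an isomorphism $\bar F\cong\bC$. Brauer groups are written additively.

\subsection{Conventions}\label{conventions}
We use the twisted Mukai lattice in the form given in~\cite{Yoshioka}. Choose a nonzero $\alpha$-twisted vector bundle $W$ over $F$, and set
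\[
v(\cE)=\ch(\cE\otimes W^\vee)\,\ch(W\otimes W^\vee)^{-1/2}\sqrt{\mathrm{td}_X}.
\]
The bundle $W$ determines a lift of $\alpha$ to $H^2(X,\bQ/\bZ(1))$. Lift the geometric image of this class to $B_X\in H^2(X(\bC),\bQ)$. With the appropriate sign convention, Mukai vectors lie in the lattice $\Lambda_X=\exp(-B_X)H^*(X(\bC),\bZ)$. It inherits a Hodge structure from $H^*(X(\bC),\bQ)$, and $\Lambda_X\otimes\widehat{\bZ}$ inherits a Galois action.

An $F$-linear equivalence has a kernel defined over $F$~\cite{CS}. It therefore induces a Galois equivariant Hodge isometry $\Lambda_X\cong\Lambda_Y$~\cite{HS}. Its restriction to $H^{2,0}$ is defined over $F$, and is our identification of $2$-forms.

A family $\cE$ of twisted sheaves over a smooth base $S$ carries Mukai's $2$-form. It is given by Serre duality on $\mathrm{Ext}^1$, or equivalently, up to sign, by applying the correspondence $v(\cE)$ to $\omega$ (see~\cite[Chapter 10]{HL}). The second description has two consequences. First, by Grothendieck--Riemann--Roch, equivalences preserve this form up to sign. Second, the form vanishes if all members of the family are supported on one fixed curve, because $\omega$ pulls back to zero on the normalization of that curve.

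\subsection{Reduction to Mukai duals}

\begin{definition}\label{def-dual}
We say $(Y,\beta)$ is a \emph{Mukai dual} of $(X,\alpha)$ if the given equivalence is
\[
\Phi=\mathrm{R}\mathrm{pr}_{Y*}\mathrm{R}\mathcal{H}om(\cP,\mathrm{pr}_X^*(-)),
\]
where $\cP$ is an $(\alpha,-\beta)$-twisted sheaf on $X\times Y$, flat over $Y$, whose geometric fibers $\cP_y$ are torsion-free and slope semistable for some ample $H\in\Pic(X)$.
\end{definition}

The following is a twisted version of a descent argument in~\cite{HT}.

\begin{proposition}\label{prop-dual}
If there is an $F$-linear equivalence $\Db(X,\alpha)\simeq\Db(Y,\beta)$, then for some sign and some $c\in\Br(F)$, the pair $(Y,\pm\beta+c)$ is a Mukai dual of $(X,\alpha)$. The two resulting identifications of $2$-forms agree up to sign.
\end{proposition}

\begin{proof}
Let $\psi\colon\Lambda_X\to\Lambda_Y$ be the induced isometry, and let $v=\psi^{-1}(0,0,1)$. The lattice $N\subset\Lambda_X$ of Galois invariant algebraic classes has signature $(2,\rho)$ with $\rho\geq1$. A finite index subgroup of $\mathrm{O}(N)$ extends to $\Lambda_X$ by the identity on $N^\perp$, and the orbit of $v$ under it spans $N_\bQ$. Composing $\psi$ with such an isometry and a sign, we may assume that $v$ has positive rank.

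Choose an ample $H\in\Pic(X)$ that lies on no wall for $v$, except those containing all of $\Pic(X)$. We claim there are no strictly Gieseker semistable sheaves of class $v$ over $\bar F$. Otherwise let $v_1$ be the class of a stable factor. By the choice of $H$ we have $v_1=av+v_1'$, with $0<a<1$ and $v_1'$ in the algebraic part of $N_\bQ^\perp$, which is negative definite. Since $v$ is primitive and isotropic, $v_1'\ne0$ and $v_1^2<0$. Hence $v_1^2=-2$. Then $\psi(v_1)$ has rank zero, and its first Chern class is a $(-2)$-class orthogonal to $\Pic(Y)$. This is impossible, as $\Pic(Y)$ contains an ample class.

The moduli space $Y'$ of stable sheaves of class $v$ is therefore a K3 surface over $F$, and with its obstruction class $\beta'$ it is a Mukai dual of $(X,\alpha)$; see~\cite{Yoshioka} and~\cite[Sections 6--7]{BM}. We obtain an equivariant Hodge isometry $\Lambda_{Y'}\to\Lambda_Y$ fixing $(0,0,1)$. It has the form $\exp(\eta)\circ\phi$, where $\eta\in\Pic(Y)_\bQ$ and $\phi$ is an equivariant integral Hodge isometry on $H^2$. Integrality gives $\phi(B_{Y'})\equiv B_Y+\eta$ modulo integral classes.

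By the Torelli theorem, $\phi=\pm w\circ f_*$ for a unique element $w$ of the Weyl group and a unique isomorphism $f\colon Y'_{\bar F}\to Y_{\bar F}$. By uniqueness, $f$ is defined over $F$ and $w$ commutes with the Galois action. The Galois invariant part of the Weyl group is generated by products of reflections along Galois orbits $\{\xi_i\}$ of pairwise orthogonal roots (see~\cite{BLvL}). The numbers $B_Y\cdot\xi_i$ are congruent modulo $\bZ$, so such a product changes $B_Y$ by $(B_Y\cdot\xi_1)\sum\xi_i$ plus an integral class. Hence $f_*B_{Y'}\equiv\pm B_Y$ modulo integral classes and $\Pic(Y)_\bQ$. The kernel of $H^2(Y,\bQ/\bZ(1))\to H^2(Y_{\bar F},\bQ/\bZ(1))$ is the image of $\Br(F)$, so $f_*\beta'=\pm\beta+c$.
\end{proof}

\section{Twisted volumes of Hilbert schemes}\label{sec-hilb}

A symplectic form on a smooth $F$-variety defines a measure on its $F$-points, through the absolute value of its Pfaffian. Brauer classes are evaluated on zero-cycles by corestriction. Thus we can define
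\[
c_g(X,\alpha)=\int_{Z\in X^{[g]}(F)}h(\alpha(Z)),
\]
using the symplectic form induced by $\omega$. Note that $c_1(X,\alpha)=\vol(X,\alpha)$.

\begin{proposition}\label{prop-hilb}
Let $(Y,\beta)$ be a Mukai dual of $(X,\alpha)$. There is an even integer $d>0$ such that
\[
c_{dm^2+1}(X,\alpha)=c_{dm^2+1}(Y,\beta)\qquad\text{for all } m\geq1.
\]
If $F$ is $p$-adic, the same $d$ works over every finite extension of $F$.
\end{proposition}

\subsection{Integration along Jacobians}
Let $n$ kill $\alpha$. Let $D\in\Pic(X)$ be a class whose general member is a smooth geometrically connected curve of genus $g>1$. Let $M$ be the moduli space of $\alpha$-twisted line bundles with a fixed Mukai vector on the smooth curves $C\in|D|$, and assume $M$ is nonempty. Its fiber $M_C$ is a torsor under the Jacobian $J$ of $C$. A point $z\in M(F)$ has an obstruction $\theta(z)\in\Br(F)$, normalized so that $z$ is represented by an $(\alpha-\theta(z))$-twisted sheaf.

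\begin{lemma}\label{lem-fiber}
If $g\equiv1\pmod{2n}$, then $\int_{M(F)}h(\theta)=c_g(X,\alpha)$.
\end{lemma}

\begin{proof}
The Hilbert scheme $X^{[g]}$ is birational to the relative $\Pic^g$ over $|D|$. On this space and on $M$, the fibers over $|D|$ are Lagrangian. Up to sign, the symplectic form pairs their tangent space $H^1(\cO_C)$ with the tangent space $H^0(N_C)\cong H^0(K_C)$ of the base by Serre duality. So it suffices to show, for each smooth $C$ over $F$, that
\[
\int_{M_C(F)}h(\theta)=\int_{\Pic^g_C(F)}h(\alpha),
\]
where both sides use the same Haar measure on $J(F)$.

Let $o\colon\Pic_C(F)\to\Br(F)$ be the obstruction to representing a class by a line bundle. We use two consequences of Tate duality, due to Lichtenbaum~\cite{Lichtenbaum} (over $\bR$ they go back to Witt). A Brauer class on $C$ that vanishes at all closed points is zero. And if $o$ vanishes on $J(F)$, then there is a class $\xi\in\Pic^1_C(F)$.

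In the latter case $C$ has index one. Indeed, the obstruction of a class is killed by its Euler characteristic, so $o$ vanishes on $\Pic^g_C(F)$ and $g\,o(\xi)=0$. Since $(2g-2)\xi-K_C\in J(F)$, we also have $(2g-2)o(\xi)=0$. As $g$ is odd, $o(\xi)=0$.

Suppose $C$ does not have index one. Then $o$ is nontrivial on $J(F)$, so $\Pic^g_C(F)$ is empty. The left side vanishes as well, since translation by $j\in J(F)$ changes $\theta$ by $\pm o(j)$.

Suppose $C$ has index one, so that $o=0$. If $\alpha|_C$ is not constant, then $M_C(F)$ is empty and $\alpha$ defines a nontrivial character of $J(F)$, so both sides vanish. If $\alpha|_C=c\in\Br(F)$, then $nc=0$ and both torsors are trivial. The integrands are the constants $h(c)$ and $h(gc)=h(c)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-hilb}}
Work first over $\bar F$. Consider pure one-dimensional twisted sheaves $\cE$ on $X$ with support class proportional to $H$ and $\chi(\cP_y,\cE)=0$. Their Mukai vectors lie on one Galois invariant ray.

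For each $y$ there is such an $\cE$ with $\mathrm{RHom}(\cP_y,\cE)=0$. Indeed, $\cP_y$ restricts to a semistable bundle on a general curve $C$ in a large multiple of $H$, by the Mehta--Ramanathan theorem applied to $\mathcal{E}nd(\cP_y)$. By Faltings' theorem~\cite{Faltings}, there is then a nonzero bundle $\cE$ on $C$ with $\mathrm{RHom}_C(\cP_y|_C,\cE)=0$. Deforming $\cE^{\oplus m}$ on $C$, we get a stable such bundle in every multiple of its class.

Since $\mathrm{Ext}^2(\cP_{y'},\cE)=\mathrm{Hom}(\cE,\cP_{y'})^\vee=0$ for all $y'$, the complex $\Phi(\cE)$ is locally a map of vector bundles in degrees $0$ and $1$. It is exact at $y$. Thus $\Phi(\cE)[1]$ is a pure one-dimensional sheaf whose support avoids $y$. As $y$ was arbitrary, the class of this support is nef.

Fix one such $\cE$, with Mukai vector $w$, and let $D_X$ and $D_Y$ be the support classes of $\cE$ and $\Phi(\cE)[1]$. Then $D_X^2=D_Y^2=w^2>0$; call this number $2d$. Let $n$ kill $\alpha$ and $\beta$. Passing to a multiple of $w$, we may assume that $2n\mid d$, and that $D_X$ and $D_Y$ are base point free line bundles over $F$.

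Let $g=dm^2+1$. The moduli space of simple sheaves of class $mw$ is smooth and symplectic of dimension $2g$. The fibers of the support map to $|mD_X|\cong\bP^g$ are isotropic by Section~\ref{conventions}, so this map is dominant on every component. Hence the stable bundles above deform to line bundles on smooth curves. It follows that $\Phi[1]$ takes a general point of the space $M$ for $(X,mw)$ to a pure one-dimensional sheaf on $Y$. The same dimension argument on $Y$ shows that this sheaf is a line bundle on a smooth curve in $|mD_Y|$.

Thus $\Phi[1]$ induces a birational map over $F$ between the spaces $M$ for $X$ and $Y$. It preserves the measure. It also preserves $\theta$, since $\Phi$ is $F$-linear. Now apply Lemma~\ref{lem-fiber} on both sides. \qed

\section{A product formula}\label{sec-product}

In this section and the next, $F$ is $p$-adic with $p>5$, and $\alpha$ is killed by an integer $n$ prime to $p$. Let $\cO$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and let $k=\mathbf F_q$ be the residue field. Write $F_f$ for the unramified extension of degree $f$. We study
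\[
Z_X(t)=\sum_{g\geq0}c_g(X,\alpha)\,t^g.
\]

Outside a set of measure zero, a point of $X^{[g]}(F)$ is an \'etale $F$-algebra $L$ of degree $g$ with a point of $X(L)$, up to $\mathrm{Aut}(L)$. The symplectic form at this point is $\mathrm{Tr}_{L/F}\,\omega$. Its measure is $|d_L|\cdot|\omega|_L$, where $d_L$ is the discriminant and $\cO_L$ has volume one. Decomposing $L$ into fields and sorting them by residue degree gives
\begin{equation}\label{exp}
Z_X(t)=\exp\Bigl(\sum_{e,f\geq1}a_{e,f}\frac{t^{ef}}{f}\Bigr),\qquad
a_{e,f}=\sum_L\frac{|d_{L/F_f}|_{F_f}}{|\mathrm{Aut}(L/F_f)|}\vol(X_L,\alpha),
\end{equation}
where $L$ runs over the totally ramified extensions of $F_f$ of degree $e$.

\subsection{Leading terms of the Brauer class}\label{leading}
Choose a regular projective model $\cX/\cO$ whose special fiber $\sum N_iE_i$ has strict normal crossings support (\cite{CP}, \cite[Section 2]{BMP}). Write $\sum(\nu_i-1)E_i$ for the divisor of $\omega$ as a section of $\omega_{\cX/\cO}$. A \emph{stratum} $E_I$ is a connected component of $\bigcap_{i\in I}E_i$, for $I\neq\emptyset$. Let $E_I^\circ$ be the complement in $E_I$ of the other components. Let $T_I\to E_I^\circ$ be the $\bG_m^I$-torsor of nonzero normal vectors to the $E_i$, $i\in I$.

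Let $z_i$ be local equations for the $E_i$. By purity, in the henselization at a point of $E_I^\circ$, a lift of $\alpha$ to $H^2(X,\mu_n)$ is uniquely of the form
\[
\alpha_0+\sum_i(z_i)\cup\rho_i+\sum_{i<j}(z_i)\cup(z_j)\cup c_{ij},
\]
with unramified classes $\alpha_0\in H^2(\mu_n)$, $\rho_i\in H^1(\bZ/n)$, and $c_{ij}\in H^0(\bZ/n(-1))$. The same expression defines a Brauer class $\bar\alpha$ on $T_I$, independent of the choice of the $z_i$.

Let $L/F$ be totally ramified with uniformizer $u$, and let $P\in\cX(\cO_L)$ specialize to $E_I^\circ$. Write $z_i(P)=y_iu^{e_i}+\cdots$, so that $y\in T_I(k)$ and $\be=(e_i)\in\bZ_{>0}^I$. Since principal units are $n$th powers, $\alpha(P)$ has the same invariant as $\bar\alpha$ at the point $(y_iu^{e_i})$ of $T_I(k(\!(u)\!))$. So $h(\alpha(P))$ is the trace of Frobenius at $y$ on the rank one sheaf on $T_I$ given by the residue
\begin{equation}\label{residue}
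\sum_ie_i\rho_i+\sum_{i<j}\bigl((-1)^{e_ie_j}z_j^{e_i}z_i^{-e_j}\bigr)\cup c_{ij}.
\end{equation}
This sheaf depends only on $\be$ modulo $n$, is inverted by $\be\mapsto-\be$, and is multiplicative in $\be$ over $\bar k$. Call $\be$ \emph{admissible} if the sheaf is geometrically trivial on the fibers of $T_I\to E_I^\circ$. It then descends to a sheaf $\cM_\be$ on $E_I^\circ$. Otherwise its trace sums to zero on every fiber.

\subsection{The formula}
Let $\Omega\subset\bC^\times$ be a finitely generated group containing $q$ and the Frobenius eigenvalues on all the groups $H^*_c(E_{I,\bar k}^\circ,\cM_\be)$. Write $[E_I^\circ,\cM_\be]\in\bZ[\Omega]$ for the alternating sum of these eigenvalues. An element $\sum m_\gamma\gamma$ of the group ring $\bZ[\Omega]$ is determined by its power sums $\sum m_\gamma\gamma^f\in\bC$, $f\geq1$. For $e\geq1$ define
\begin{equation}\label{Ae}
A_e=\sum_{E_I}\ \sum_{\substack{\be\in\bZ_{>0}^I\text{ admissible}\\ \sum N_ie_i=e}}q^{-1-\sum\nu_ie_i}(q-1)^{|I|-1}[E_I^\circ,\cM_\be]\in\bZ[\Omega],
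\end{equation}
and write $A_e=\sum_\gamma m(e,\gamma)\gamma$.

\begin{proposition}\label{prop-product}
The $f$th power sum of $A_e$ is $a_{e,f}$. Hence, if $C_g(X)\in\bZ[\Omega]$ is defined by
\begin{equation}\label{product}
\mathbf{Z}_X(t)=\sum_{g\ge0}C_g(X)\,t^g=\prod_{e\geq1}\prod_{\gamma\in\Omega}(1-\gamma t^e)^{-m(e,\gamma)},
\end{equation}
then the $f$th power sum of $C_g(X)$ is $c_g(X_{F_f},\alpha)$.
\end{proposition}

\begin{proof}
The second claim follows from the first and~\eqref{exp}. For the first we may take $f=1$. By Serre~\cite{Serre}, a random Eisenstein polynomial $\varphi(u)$ of degree $e$ defines a given field $L$ with probability $q^{e-1}|d_L|/|\mathrm{Aut}(L)|$. So $a_{e,1}$ is $q^{1-e}$ times the mean of $\vol(X_L,\alpha)$ over $\varphi$.

Fix $x\in E_I^\circ(k)$, a point $y\in T_I(k)$ above it, and $\be$ with $\sum N_ie_i=e$. We compute the mean volume of the set of $L$-points with these data. The completed local ring at $x$ is $\cO[[z_1,z_2,z_3]]/(G)$, where $G=\varpi-(\text{unit})\prod_{i\in I}z_i^{N_i}$.

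For large $j$, the Eisenstein polynomials are equidistributed among $(q-1)q^{j-e-1}$ ideals $(\varphi,u^j)\subset\cO[[u]]$. Choose $z_1,z_2,z_3$ to be polynomials in $u$ of degree $<j$, with Teichm\"uller coefficients and no constant term, such that $z_i$ begins with $y_iu^{e_i}$ for $i\in I$. There are $q^{3j-3-\sum e_i}$ choices. By Weierstrass preparation, each choice solves $G=0$ modulo exactly one of our ideals, namely $(G(z),u^j)$.

For fixed $\varphi$, the number of solutions divided by $q^{2j}$ tends to the volume with respect to the generator $dz_1dz_2dz_3/dG$ of $\omega_{\cX/\cO}$. The convergence is uniform in $\varphi$, since $X$ is smooth. The mean volume for this generator is therefore $q^{e-2-\sum e_i}/(q-1)$. Passing to $\omega$ multiplies it by $q^{-\sum(\nu_i-1)e_i}$. Now multiply by $q^{1-e}$ and the value of $h(\alpha)$, and sum over $y$.
\end{proof}

\subsection{Properties of the exponents}
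Put $A(T)=\sum_{e\geq1}A_eT^e$ and $x_i=q^{-\nu_i}T^{N_i}$. By~\eqref{Ae}, $A(T)$ is a rational function with denominator dividing $\prod(1-x_i^n)$, and it is finite at $T=\infty$. Set $A_0=-A(\infty)$. Let $\vee$ be the involution of $\bZ[\Omega]$ that inverts $\Omega$.

\begin{lemma}\label{lem-properties}
$(1)$ The function $A(T)+A^\vee(1/T)$ is constant.

$(2)$ Let $H^{\mathrm u}$ be the part of $H^*(X_{\bar F},\bQ_\ell)$, $\ell\ne p$, on which inertia acts unipotently. Then
\[
qA_0=\sum_{E_I}(1-q)^{|I|-1}[E_I^\circ]=[H^{\mathrm u}].
\]

$(3)$ $\sum_iN_i\,\chi(E_i^\circ)=24$.
\end{lemma}

\begin{proof}
(1) Group the vectors $\be$ by their residues $r_i\in\{0,\dots,n-1\}$, and let $K$ be the set of $i$ with $r_i\neq0$. If $K\neq\emptyset$, only those $r$ that are admissible on a stratum $E_K$ contribute. By~\eqref{residue}, such an $r$ is admissible on $E_I\subset E_K$ exactly when $\cM_r$ is unramified along the $E_i$ with $i\in I\smallsetminus K$, and the sheaf on $E_I^\circ$ is then the extension of $\cM_r$. By inclusion--exclusion, $A(T)$ is a constant (coming from $K=\emptyset$) plus the sum of the terms
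\[
q^{-1}(q-1)^{|K|-1}\,[E_J^*,\cM_r]\prod_{i\in K}\frac{x_i^{r_i}}{1-x_i^n}\prod_{i\in J\smallsetminus K}\frac{qx_i^n-1}{1-x_i^n}.
\]
Here $E_J$, $J\supset K$, runs over the strata on which $r$ is admissible, and $E_J^*$ is the complement in $E_J$ of the divisors where $\cM_r$ ramifies. The sheaf has nontrivial tame monodromy around each removed divisor, so $H^*_c=H^*$. Poincar\'e duality gives $[E_J^*,\cM_r]^\vee=q^{|J|-3}[E_J^*,\cM_{-r}]$. Applying $\vee$ and $T\mapsto1/T$ inverts $q$ and the $x_i$, and so takes the term for $r$ to the negative of the term for $-r$.

(2) Only the vectors $\be\equiv0$ contribute at $T=\infty$, which gives the first equality. By purity, $\sum(1-q)^{|I|}[E_I^\circ]$ is the class of the cohomology of $X$ over the maximal unramified extension of $F$. By the Hochschild--Serre spectral sequence, this class is $(1-q)[H^{\mathrm u}]$.

(3) Let $L_{\cX/\cO}$ be the cotangent complex. The class $[L_{\cX/\cO}]+\sum[\cO_{E_i}]\in K_0(\cX)$ restricts to $[\Omega^1_X]$ on $X$. On $E_i$ it restricts to the class of the logarithmic cotangent bundle, whose $c_2$ has degree $\chi(E_i^\circ)$. Compare the degrees of $c_2$ on the two fibers.
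\end{proof}

\section{Minimal models and poles}\label{sec-mmp}

Call $s_i=\nu_i/N_i$ the \emph{slope} of $E_i$. Let $\lambda=\min s_i$, and call the components of slope $\lambda$ \emph{minimal}. Let $\delta\in\{1,2,3\}$ be the largest number of minimal components through a point. Fix a common multiple $M$ of the integers $nN_i$. The goal of this section is the following.

\begin{proposition}\label{prop-geometry}
$(1)$ If $\delta=1$, then $Q(T)A(T)$ is a polynomial, where $Q(T)=\prod_s(1-q^{-sM}T^M)$ and $s$ runs over the distinct slopes.

$(2)$ Suppose $\delta=2$, and let $C$ be a geometric component of a curve where two minimal components meet. Then the sheaves $\cM_\be$ on $C^\circ$ are the characters of an abelian cover of $C$ of genus at most one.

$(3)$ We have $\delta=1$ if and only if the wild inertia invariants in $H^2(X_{\bar F},\bQ_\ell)$ are pure of weight two.
\end{proposition}

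\subsection{The minimal model program}
Let $\Delta=\sum E_i$. We use the following theorem of~\cite[Section 9]{BMP}. For a $\bQ$-factorial dlt pair of dimension three with pseudoeffective log canonical divisor, projective and flat over an excellent discrete valuation ring of residue characteristic $>5$, there is a minimal model program, and it ends with a model on which that divisor is nef.

Apply this to $(\cX,\Delta)$. At every stage, and for every $s\in\bQ$,
\begin{equation}\label{K}
K+\Delta\sim_\bQ\sum N_i(s_i-s)E_i.
\end{equation}
A step removes the strata contained in its exceptional locus and creates no new ones. Taking $s=\lambda$ shows that a stratum lying only on minimal components is never removed. By Zariski's lemma, every other stratum is eventually removed.

We call the strata of dimensions one and zero \emph{double curves} and \emph{triple points}. We use the following facts about adjunction on these dlt models~\cite[Sections 3.3 and 4.1]{Kollar}. The different $\Delta_E$ on the normalization of a component $E$ is a dlt boundary. It has coefficient $1$ along the double curves, and its other coefficients have the form $1-1/m$. The different $\Delta_C$ on a double curve $C\subset E$ has coefficient $1$ at the triple points. At any other point $x$, the normalization of $E$ is regular or is resolved by a chain of rational curves. The coefficient at $x$ is $1-1/m_x$, where $m_x$ is a multiple of the determinant of the chain. If $m_x=1$, the normalization of $E$ is regular at $x$, and $C$ is the only component of $\Delta_E$ through $x$.

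\subsection{Proof of Proposition~\ref{prop-geometry}(1)}
It suffices to treat each power sum of $A(T)$. Everything below is compatible with unramified base change, so we consider the first power sum. Since $\delta=1$, a multiple pole can only come from the points of a geometrically irreducible double curve $C\subset E_1\cap E_2$ with $s_1=s_2=s>\lambda$. For a point $x\in C$ on a third component, let $(N_x,\nu_x)$ be the data of that component. For other points set $(N_x,\nu_x)=(0,1)$. Put $a_x=\nu_x-sN_x$.

\subsubsection*{The shape of $C$}
Let $\cX'$ be the model at the step that removes $C$. This step contracts $C$. Otherwise it contracts, say, $E_1$ onto a curve dominated by $C$. By~\eqref{K}, a general fiber then also meets a component of slope $<s$. So $\Delta_{E_1}$ has degree at least two on the fiber, which contradicts the negativity of $K+\Delta$.

Thus $\deg(K_C+\Delta_C)<0$ on $\cX'$. By~\eqref{K}, this degree is the sum of the $a_x$ over the triple points of $\cX'$ on $C$. Hence $C\cong\bP^1$, there is exactly one triple point $x_0$, and $\Delta_C$ contains at most one other point $x_1$. (If there is none, let $x_1$ be any other rational point.) The residue of $\omega^M/\varpi^{sM}$ along $C$ does not depend on the model, and on $\cX$ its divisor is $M\sum(a_x-1)x$. So on $\cX$ we have
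\[
a_{x_1}=a>0,\qquad a_{x_0}=-a,\qquad a_x=1\ \text{ for all other }x.
\]

Over a dense open subset of $C$ we have the torus bundle $T_{\{1,2\}}$, the class $\bar\alpha$, and the leading term $\bar\varpi$ of $\varpi$. We claim that the bundle extends over $C\smallsetminus\{x_0,x_1\}$ in such a way that $\bar\alpha$ is unramified and $\bar\varpi$ is invertible. Let $x\ne x_0,x_1$, and work on $\cX'$. Since $m_x=1$, the normalization of $E_1$ is regular at $x$, and $(\cX',\Delta)$ has normal crossings along a punctured neighborhood of $x$ in it. The normal bundle of $E_1$ therefore extends over $x$. On the corresponding $\bG_m$-torsor, the leading term of $\alpha$ is unramified and that of $\varpi$ is invertible, away from the smooth divisor above $C$. Taking leading terms again along that divisor proves the claim.

The extended bundle is trivial. So it is a torus $\bG_m^3$ with coordinates $w,z_1,z_2$, where $w$ has divisor $x_1-x_0$ on $C$. In these coordinates $\bar\varpi$ is a monomial, and $\bar\alpha$ is a sum of cup products of coordinates and constants.

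\subsubsection*{Cancellation}
Put $U=q^{-s}T$. Up to a constant factor, the contribution of $C(k)$ to the power sum of $A(T)$ is
\[
\sum_{x\in C(k)}\ \sum_{e_1,e_2,j\geq1}q^{-a_xj}\sum U^{\ord\bar\varpi}\,h(\bar\alpha).
\]
The inner sum is over the leading terms of $k(\!(u)\!)$-points having orders $e_1,e_2,j$ in the local coordinates of $\cX$ at $x$. (At a point of $C^\circ$ we have inserted the factor $\sum_j(q-1)q^{-j}=1$.) Since $a_x\ne0$, the only possible multiple poles are double poles at points $U_0$ with $U_0^M=1$.

To compute the leading coefficient at $U_0$, we set $U=U_0$ and average over $e_1,e_2$ modulo $M$. For a fixed point $w\in k(\!(u)\!)^\times$ of $C$, passing to the coordinates $z_1,z_2$ only shifts $e_1,e_2$ and rescales the two leading coefficients. So after averaging, and summing over those two coefficients, we get a function $\phi(w)$ that does not depend on the chart. It depends only on the leading term of $w$, and is periodic modulo $M$ in $\ord w$. Put $\phi_j=\sum_{c\in k^\times}\phi(cu^j)$.

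The points $x\neq x_0,x_1$ together contribute $\phi_0$. Adding $x_1$ and $x_0$, we find that the leading coefficient is proportional to
\[
\phi_0+\frac{\sum_{j=1}^Mq^{-aj}\phi_j}{1-q^{-aM}}+\frac{\sum_{j=1}^Mq^{aj}\phi_{-j}}{1-q^{aM}}.
\]
The last fraction equals $-\sum_{j=0}^{M-1}q^{-aj}\phi_j/(1-q^{-aM})$, so the total is zero. \qed

\subsection{Proof of Proposition~\ref{prop-geometry}(2)}
Work on the minimal model, geometrically, with $C\subset E_1\cap E_2$. Let $\rho$ be the residue of $\alpha$ along $E_1$. We first show that $\rho$ is unramified along any curve $\Gamma\subset E_1$ that is not a double curve.

At the generic point of $\Gamma$, the strict henselization is a plt surface germ. It is resolved by a chain of projective lines with $E_1$ attached at one end. The residue of $\alpha$ on the line at the other end is a tame character of an affine line, hence zero. At a crossing, the residues on the two branches have opposite ramification. So by induction all residues along the chain vanish, and $\rho$ is unramified along $\Gamma$.

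By~\eqref{residue}, $(e_1,e_2)$ is admissible if and only if $(e_1,0)$ and $(0,e_2)$ are. In that case $e_1\rho$ is unramified along $C$, and restricts to $\cM_{(e_1,0)}$. There are no triple points, so $e_1\rho$ is unramified on a punctured neighborhood of any $x\in C$ in the normalization of $E_1$. Its local order therefore divides the determinant of the resolution chain, and hence divides $m_x$. The same holds for $E_2$. So the cover defined by the $\cM_\be$ has ramification index dividing $m_x$ at each $x$. Since $\deg K_C+\sum(1-1/m_x)=0$, the Hurwitz formula shows that its genus is at most one. \qed

\subsection{Proof of Proposition~\ref{prop-geometry}(3)}
After a tame extension of $F$, the normalized base change of $\cX$ is toroidal, and can be resolved by subdividing its dual complex. This preserves $\delta$ and multiplies $\lambda-1$ by the ramification index. The wild inertia invariants are the union of the spaces $H^{\mathrm u}$ over all tame extensions.

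Let $\cD$ be the dual complex of the geometric special fiber. By Lemma~\ref{lem-properties}(2), the parts of weights zero and one in $H^{\mathrm u}\cap H^2$ have dimensions
\[
w_0=\chi(\cD)-1,\qquad w_1=\sum_Cb_1(C)-\sum_Eb_1(E).
\]
The sums run over the geometric double curves and components, and $b_1$ refers to a smooth model. Also $b_1(\cD)=0$, since $H^1(\cD,\bQ_\ell)$ injects into $H^1(X_{\bar F},\bQ_\ell)=0$.

\begin{lemma}
Run the program over the completed maximal unramified extension of $F$. Each step preserves $w_1$ and the homotopy type of $\cD$.
\end{lemma}

\begin{proof}
By adjunction, a contracted double curve is rational and has at most one triple point.

Consider a flip. A flipping double curve is negative on both components containing it. So it has a triple point, and the third component there is positive on the extremal ray. In particular the other two double curves through that point are not flipping. No other flipping curve $\Gamma\subset E$ passes through a triple point, since then $K_E\cdot\Gamma>-2$ and $\Delta_E\cdot\Gamma\geq2$. Thus $\cD$ changes by elementary collapses and $w_1$ is unchanged.

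Suppose a component $E$ is contracted to a point. Then $(E,\Delta_E)$ is a dlt log del Pezzo surface. So $E$ is rational and $\lfloor\Delta_E\rfloor$ is connected~\cite{Tanaka}. It consists of one rational curve, or of two meeting once.

Suppose $E$ is contracted to a curve. Some component $E'$ is positive on the ray. By adjunction on a general fiber, $E$ has just one horizontal double curve, and it is a section lying on $E'$. A vertical double curve has nonpositive self-intersection on $E$, so it cannot lie on $E'$. It must therefore meet $E'$, at a point of the section.

In both divisorial cases, the link of the vertex of $E$ is contractible, and $b_1(E)$ is the sum of the $b_1$ of the double curves on $E$.
\end{proof}

If $\delta=1$, the minimal model has a single component. Thus $w_0=0$ and $w_1\le0$, over every tame extension. Purity follows by Poincar\'e duality.

Suppose $\delta\geq2$. After a tame extension, we may assume that $P\lambda\in\bZ$ for a power $P$ of $p$. On the minimal model, $\eta=\omega^P/\varpi^{P\lambda}$ generates $P(K+\Delta)$, so all differents have denominators dividing $P$. On a double curve, $K_C+\Delta_C$ has degree zero. As $p>5$, either $C$ has genus one and $\Delta_C=0$, or $C$ is rational and $\Delta_C$ consists of two triple points.

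If $\delta=3$, consider the iterated residues of $\eta$ at the triple points. Since $P$ is odd, they change sign with the orientation, and they are opposite at the two ends of a double curve. The oriented triangles with a given residue form a nonzero integral $2$-cycle of $\cD$. Hence $w_0>0$.

If $\delta=2$, then $\cD$ is a tree whose edges are curves of genus one. Each component is birationally ruled and contains such a curve, so it has $b_1\le2$. We claim that a leaf $E$, with double curve $C$, is rational. Otherwise $C$ is horizontal for the ruling of $E$ over an elliptic curve. It is not a section, since coefficients of the form $1-1/p^j$ cannot sum to $1$. So it is an \'etale bisection. As $P$ is odd, the residue of $\eta$ on $C$ is anti-invariant under the covering involution. This is impossible, because the involution is a translation. The tree has at least two leaves, so $w_1\geq2$. \qed

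\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Changing the sign of $\beta$ conjugates $\vol(Y,\beta)$. By Proposition~\ref{prop-dual}, it therefore suffices to prove the following: if $(Y,\beta+c)$ is a Mukai dual of $(X,\alpha)$ with $c\in\Br(F)$, then $\vol(X,\alpha)=\zeta\vol(Y,\beta)$, where $\zeta=h(c)$.

Take $d$ as in Proposition~\ref{prop-hilb}. Multiplying it by a square, we may assume that it kills $c$. Then $c_g(X,\alpha)=\zeta c_g(Y,\beta)$ for $g=dm^2+1$ and $m\ge1$.

\subsection{The real case}
As in~\eqref{exp}, we have $\sum c_g(X,\alpha)t^g=\exp(at+bt^2)$. Here $a=\vol(X,\alpha)$ is real, and $b>0$ is a fixed multiple of $\int_{X(\bC)}\omega\wedge\bar\omega$. The number $b$ is the same for $X$ and $Y$, since their forms correspond under an isometry. For odd $g$, the coefficient
\[
c_g=\sum_j\frac{a^{g-2j}\,b^j}{(g-2j)!\,j!}
\]
is an odd, strictly increasing function of $a$. The case $g=d+1$ gives the result.

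\subsection{The $p$-adic case}
Choose one group $\Omega$ that works for both surfaces and contains $\zeta$. Applying Propositions~\ref{prop-hilb} and~\ref{prop-product} over all $F_f$ gives
\begin{equation}\label{identity}
C_{dm^2+1}(X)=\zeta\,C_{dm^2+1}(Y)\quad\text{in }\bZ[\Omega]
\end{equation}
for all $m\geq1$. We must prove it for $m=0$.

The Galois representations $H^2(X_{\bar F},\bQ_\ell)$ and $H^2(Y_{\bar F},\bQ_\ell)$ are isomorphic, since the $\ell$-adic Mukai lattices are. By Proposition~\ref{prop-geometry}(3), either $\delta=1$ for both surfaces, or $\delta\geq2$ for both.

\subsubsection{The case $\delta=1$}
By Proposition~\ref{prop-geometry}(1), the sequence $A_e$ satisfies the linear recurrence given by $Q$. It therefore extends to all $e\in\bZ$, and its value at $0$ is $-A(\infty)=A_0$. For any such sequence, $\sum_{e>0}A_{-e}T^e=-A_0-A(1/T)$. So Lemma~\ref{lem-properties}(1) gives $A_{-e}=A_e^\vee$.

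Let $\xi$ be a character of $\Omega$ of finite order, such that the order of $\xi(q)$ is a large prime. These characters are Zariski dense in $\mathrm{Spec}\,\bC[\Omega]$, so it suffices to prove~\eqref{identity} for $m=0$ after applying $\xi$.

For every $f$, the sequence $\xi^f(A_e)$ is periodic. If $\xi^f(q)\neq1$, this holds because the roots of $\xi^f(Q)$ are distinct roots of unity. If $\xi^f(q)=1$, it holds because only the terms with $|I|=1$ survive in~\eqref{Ae}. By Fourier inversion, the multiplicities
\[
\mu(e,z)=\sum_{\xi(\gamma)=z}m(e,\gamma)
\]
are periodic in $e$, say modulo $P$. They satisfy
\[
\mu(-e,z^{-1})=\mu(e,z),\qquad \sum_z\mu(e,z)=\sum_{i:\,N_i\mid e}\chi(E_i^\circ).
\]

Put $t=\exp(2\pi i\tau)$. For $0\le a<P$, and with $B_2$ the Bernoulli polynomial, consider
\[
G_{a,z}=t^{PB_2(a/P)/4}\prod_{e>0,\ e\equiv a\ (P)}(1-zt^e).
\]
The function $G_{0,1}$ is the Dedekind function $\eta(P\tau)$. In all other cases $G_{a,z}G_{-a,z^{-1}}$ is a constant multiple of a Siegel function of $P\tau$, which has weight zero and no zeros or poles in the upper half plane~\cite{KL}. By the distribution relation for $B_2$ and Lemma~\ref{lem-properties}(3),
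\[
\frac P4\sum_{a,z}\mu(a,z)B_2(a/P)=\frac1{24}\sum_iN_i\,\chi(E_i^\circ)=1.
\]
Hence
\[
t^{-1}\xi(\mathbf Z_X(t))=\prod_{a,z}G_{a,z}^{-\mu(a,z)}
\]
is a weakly holomorphic modular form of weight $\kappa=-\mu(0,1)/2$, with unitary multiplier, for a subgroup of finite index in $\mathrm{SL}_2(\bZ)$. By Lemma~\ref{lem-properties}(2), $A_0$ is effective, contains the eigenvalue $1$ of an ample class, and is the same for $X$ and $Y$. So $\kappa$ is negative, and is the same for both surfaces.

For such forms of negative weight, the exact formula of Rademacher and Zuckerman (\cite{RZ}; see~\cite{Lehner} for general groups) gives the coefficient of $t^j$, for every $j\ge0$, in the form
\begin{equation}\label{rademacher}
\sum_xK_x(j)\,\Psi(x^2j),\qquad\Psi(y)=\sum_{i\geq0}\frac{y^i}{i!\,\Gamma(i+2-\kappa)}.
\end{equation}
Here $x$ runs over a sequence of positive numbers decreasing to $0$. Each $K_x$ is a periodic function of $j$ (a finite combination of Kloosterman sums), and $\sum_x\sup|K_x|<\infty$. The function $\Psi$ is increasing, with $\log\Psi(y)\sim2\sqrt y$.

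The coefficients of $t^{-1}\xi(\mathbf Z_X-\zeta\mathbf Z_Y)$ thus also have the form~\eqref{rademacher}. By~\eqref{identity} they vanish at $j=dm^2$ for $m\geq1$. Suppose some $K_x(0)$ is nonzero, and take the largest such $x$. Let $m\to\infty$ through common multiples of the periods of the $K_{x'}$ with $x'\geq x$. The terms with $x'>x$ vanish, and the term for $x$ dominates the rest. This is a contradiction. Hence all $K_x(0)$ vanish, and so does the coefficient with $j=0$. This is~\eqref{identity} for $m=0$.

\subsubsection{The case $\delta\geq2$}
Choose a homomorphism $v\colon\Omega\to\bR$ close to $\log_q|\cdot|$, with $v(q)=1$ and with kernel the torsion subgroup. For a character $\xi$ of $\Omega$ of finite order, map $\bZ[\Omega]$ to the field of Hahn series $\bC(\!(y^\bR)\!)$ by $\gamma\mapsto\xi(\gamma)y^{-v(\gamma)}$. As $\xi$ varies these maps are jointly injective, so we may work in this field. Normalize its absolute value by $\|y\|=q^{-1}$.

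By~\eqref{Ae}, the product~\eqref{product} defines a meromorphic function on the disc $\|t\|<q^\lambda$. Each zero or pole is a root of unity times a power of $y$.

\begin{lemma}\label{lem-decay}
The norm of $\mathbf Z_X$ on the circle $\|t\|=q^{\lambda-\epsilon}$ tends to $0$ as $\epsilon\to0$, avoiding the circles that contain zeros or poles.
\end{lemma}

\begin{proof}
Put $b_i=\nu_i-\lambda N_i\ge0$. On this circle,
\[
-\log_q\|\mathbf Z_X\|=\sum_{E_I,\,\be,\,\gamma}\pm\max\Bigl(0,\ v(\gamma)-\sum b_ie_i-\epsilon\sum N_ie_i\Bigr),
\]
where $\pm\gamma$ runs over the terms of $q^{-1}(q-1)^{|I|-1}[E_I^\circ,\cM_\be]$. Let $J\subset I$ index the minimal components. Only finitely many values of the $e_i$ with $i\notin J$ contribute. Fix them, fix the $e_i$ with $i\in J$ modulo $n$, and fix $\gamma$. The remaining sum is
\[
\pm\,c_J\max(0,\sigma)^{|J|+1}\epsilon^{-|J|}+o(\epsilon^{-|J|}),\qquad\sigma=v(\gamma)-\sum b_ie_i,
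\]
where $c_J>0$ depends only on $J$. So it suffices to show that the total coefficient of $\epsilon^{-\delta}$ is positive. It is continuous in $v$, so we may take $v=\log_q|\cdot|$.

For a triple point, the terms of $q^{-1}(q-1)^2$ have $v=1,0,-1$. Only the first can contribute, and its sign is positive. This settles the case $\delta=3$.

If $\delta=2$, it remains to consider a curve $C$ as in Proposition~\ref{prop-geometry}(2), with cover $\widetilde C$. The only terms with $\sigma>0$ come from $H^2_c$, where $\sigma=1$, and from the weight one part of $H^1_c$, where $\sigma=1/2$. As $\be$ varies modulo $n$, every character of the cover occurs equally often. So $C$ contributes a positive multiple of $1-b_1(\widetilde C)/8$, which is at least $3/4$.
\end{proof}

By Lemma~\ref{lem-decay} and the residue theorem, $C_g(X)$ is minus the sum of the residues of $\mathbf Z_X(t)t^{-g-1}dt$ at the nonzero poles, taken in order of increasing radius. The terms beyond a given radius $r$ in the disc sum to $O(r_1^{-g})$ for some $r_1>r$. The same holds for $Y$, on its own disc. Thus
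\[
C_g(X)-\zeta C_g(Y)=\sum_rR_r(g),
\]
where $r$ runs over a well-ordered set of radii, and $R_r$ collects the poles of radius $r$ for both surfaces. Poles of the same radius differ by roots of unity. So $R_r(g)$ is $t_r^{-g}$ times a quasi-polynomial in $g$, where $\|t_r\|=r$.

Suppose $R_r(dm_0^2+1)\neq0$ for some $m_0\geq0$, and take the least such $r$. Let $g=dm^2+1$, with $m\to\infty$ in the class of $m_0$ modulo the period of $R_r$. The residue field has characteristic zero, so a nonzero polynomial has constant norm at all but finitely many integers. Hence $\|R_r(g)\|$ is eventually a positive constant times $r^{-g}$. The terms of smaller radius vanish, and those of larger radius sum to $o(r^{-g})$. This contradicts~\eqref{identity}. Taking $m_0=0$, we conclude that $R_r(1)=0$ for all $r$, so $C_1(X)=\zeta C_1(Y)$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of the corollaries}
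In Corollary~\ref{cor1} we have $|\vol(Y,\beta)|=\vol(X)>0$, so $Y(F)\neq\emptyset$. Under the further hypotheses, $\vol(Y,\beta)=\vol(X)>0$. Over $\bR$ this forces $\beta$ to vanish at some point. Over a $p$-adic field all the measures involved are rational, and we take the trace from the cyclotomic field containing the values of $h(\beta)$. A nontrivial root of unity of prime power order has nonpositive trace, so again $\beta$ vanishes at some point.

For Corollary~\ref{cor2}, let $u_j$ be the measure of $\{\inv\beta=j/\ell\}$ minus that of $\{\inv\alpha=j/\ell\}$. Theorem~\ref{main} says that $\sum_ju_j\exp(2\pi ij/\ell)=0$. Over a $p$-adic field the $u_j$ are rational, so they are all equal. Over $\bR$ the same is clear if $\ell=2$, and for odd $\ell$ all $u_j$ vanish. Since $\sum u_j=\vol(Y)-\vol(X)$, the formula follows. \qed

\end{document}
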